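\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tb}{\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newcommand{\sn}[1]{\mathopen{\tb}#1\mathclose{\tb}}
\newcommand{\rest}[2]{#1|_{#2}}
\newcommand{\stav}{D_{\mathrm{stav}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\reach}{reach}

\title{A short proof of the agreement theorem\\ for layered set systems}
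\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein and Dinur (FOCS 2019) showed that a set system has a sound agreement
test whenever it carries a layered structure, called a STAV, with good local
expansion. We give a short proof of their theorem. The global function is the
plain plurality vote, and the analysis is linear: it is a Poincar\'e inequality,
in a norm that charges one price for spoiling a whole set and another for
spoiling a single vertex. The proof does not use one of the original expansion
assumptions, and it uses two others in a quadratically weaker form.
\end{abstract}

\section{Introduction}

An agreement test checks whether many local functions are pieces of one global
function. We are given a family $S$ of subsets of a ground set $V$, and an
\emph{ensemble} $f=\{f_s:s\to\Sigma\}_{s\in S}$. The test draws two sets $s,s'$
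and a subset $t\subseteq s\cap s'$, and rejects if
$\rest{f_s}{t}\ne\rest{f_{s'}}{t}$. Suppose that it rejects with probability
$\eps$. The goal is to find $G:V\to\Sigma$ such that, for all but an $O(\eps)$
fraction of the sets, $f_s$ and $G$ differ on less than a $\gamma$ fraction
of $s$.

It is usually easy to find a $G$ whose \emph{average} distance from $f_s$ is
$O(\eps)$. Markov's inequality then bounds the fraction of exceptional sets by
$O(\eps/\gamma)$. The difficulty is to remove the factor $1/\gamma$, which in
typical applications is as large as the sets themselves.

\subsection*{The STAV layered set system}

Dikstein and Dinur \cite{DD19} isolated a structure that removes this factor.
Besides the sets $S$, the intersections $T$ and the vertices $V$, it has a layer
$A$ of subsets of the intersections. The structure is \emph{$\gamma$-good} if
certain graphs on these layers expand. An ensemble has small \emph{surprise} if
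a disagreement at a vertex $v\in t$ is almost always accompanied by a
disagreement on a random $a\subseteq t$. Their main theorem concerns this
abstract setting. From it they derive agreement tests for faces and
neighborhoods in high dimensional expanders, and for subspaces.

\subsection*{Main Result}

We give a new proof of that theorem, \cite[Theorem 2.26]{DD19}.

\begin{theorem}[Short version of Theorem~\ref{thm:main}]
Let $f$ be an ensemble on a $\gamma$-good STAV, with rejection probability
$\eps$ and surprise $O(\gamma)$. Let $G(v)$ be the most popular value of
$f_s(v)$. Then $\Pr_s[\dist(f_s,G)\ge\gamma]=O(\eps)$.
\end{theorem}

The proof is Section~\ref{sec:proof}, and it quotes no earlier result. It covers
every finite alphabet, every $\gamma<\frac13$, the bipartite and non-bipartite
cases, and the full tradeoff between distance and soundness. It also shows that
the assumption (A1) of \cite{DD19} can be dropped, and that in (A2b) and (A3a)
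expansion $\sqrt\gamma$ suffices in place of $\gamma$.

One point concerns the statement itself. Assumption (A4) asks that the ``reach''
of $a$ cover half of $s$. The proof in \cite{DD19} uses it under the convention
that a random vertex of $s$ in the reach of $a$ is distributed as $v$ given
$(s,a)$. We make this convention a part of the assumption. It holds in all the
applications of (A4) in \cite{DD19}, and Appendix~\ref{app:A4} shows that the
theorem is false without it.

\subsection*{Overview of the proof}

The original proof takes three successive votes: a function $h_a$ on each $a$,
a function $g_a$ on the reach of $a$, and finally $G$. Along the way it discards
the $a$'s that are globally bad and those that are locally bad for a vertex. It
then needs sampling and approximate cut arguments to show that the last two
votes still have large majorities. We keep the first vote. We do not define
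$g_a$, and we discard nothing until the final step.

Encode the value $f_s(v)$ as a vector $F$. Let $PF$ be its average over one step
of the test, and let $JF$ be its average over all sets containing $v$. The usual
Poincar\'e inequality $\norm{F-JF}=O(\norm{F-PF})$ gives only the easy bound on
the average distance. However, the test tells us more than the size of $F-PF$.
It tells us its shape:
\begin{equation}\label{eq:shape}
 |F-PF|\le\alpha(s,a)+\rho(s,a,v),\qquad
 \E\alpha^2=O(\eps),\quad \E\rho^2=O(\gamma\eps).
\end{equation}
The larger term does not depend on $v$, and the term that does is smaller by a
factor of $\gamma$. If $F-JF$ has the same shape, then the theorem follows from
Markov's inequality.

We therefore prove the Poincar\'e inequality in a norm that measures this shape.
The local graphs expand so well that, up to an error which fits into $\rho$, we
can recover $F-JF$ from $F-PF$ by at most two steps of a random walk. Each step
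preserves the shape, because it sends a function that does not depend on $v$ to
one that hardly depends on $v$.

\subsection*{More background and context}

Agreement tests originate in low degree testing \cite{RuS96,RaS97} and in
combinatorial approaches to the PCP theorem \cite{GS00,DR06}. Dinur and Steurer
\cite{DS14} obtained constant soundness for the family of all $k$-sets, and
Dinur and Kaufman \cite{DK17} obtained it for sparse families, using high
dimensional expanders. Kaufman and Mass \cite{KM20} used a variance argument to
pass from agreement in links to agreement in a one-sided expander.

The closest recent work is by Kaufman and Pham \cite{KP26}. They give a short
proof of exact agreement when $s,s'$ are independent given $t$, the set $t$
samples $s$ evenly and with small variance, and the walks conditioned on a
vertex have a spectral gap. For simplicial complexes and Grassmannians this goes
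well beyond the applications in \cite{DD19}. It is a different theorem from the
one proved here, since the hypotheses on a STAV include no such condition on how
$t$ samples $s$. They too analyze the plurality vote by applying a spectral gap
to vector valued functions. They rescale the vectors according to the number of
errors in $s$, whereas we leave the vectors alone and change the norm. We know
of no proof of the STAV theorem in its generality other than the original one.

Several of our ingredients are borrowed. The framework, the function $h_a$ with
its analysis, and the final passage from pairs $(s,a)$ to sets $s$ come from
\cite{DD19}. Bounding the average distance by a Poincar\'e inequality is
standard; see \cite[Section 3.2]{KP26}. Our norm is a variant of Peetre's
$K$-functional from interpolation theory \cite{BL76}. The new step is the
Poincar\'e inequality in this norm, Lemma~\ref{lem:poincare}.

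\section{Agreement Tests for STAV Structures}

The definitions in this section are those of \cite{DD19}, written in terms of
random variables. All sets are finite. The standard notions of expansion are
recalled in Appendix~\ref{app:standard}.

\subsection{STAV structures}

\begin{definition}[STAV structure]
A STAV structure $X$ consists of a ground set $V$, three families $S,T,A$ of
subsets of $V$, and three distributions.
\begin{itemize}
\item The distribution $\stav$ is over tuples $(s,t,a,v)$ with
 $a\cup\{v\}\subseteq t\subseteq s$. Given $t$, the pair $(a,v)$ is independent
 of $s$.
\item The STS distribution is over triples $(s,t,s')$. It is symmetric in
 $s,s'$, and $(s,t)$ is distributed as in $\stav$.
\item The VASA distribution is over tuples $(v,a,s,a')$. It is symmetric in
 $a,a'$, and $(s,a,v)$ is distributed as in $\stav$.
\end{itemize}
\end{definition}

In \cite{DD19} the vertex $v$ is also assumed to be uniform, which we do not
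need. We extend an STS sample by drawing $(a,v)$ given $t$. Then $(s,t,a,v)$ and
$(s',t,a,v)$ are both distributed as $\stav$. As in the proof in \cite{DD19},
probabilities refer to these distributions, and fixing $s$, $a$ or $v$ means
conditioning on the value of that variable. In particular, for $G:V\to\Sigma$,
\[
 \dist(f_s,G)=\Pr[f_s(v)\ne G(v)\mid s].
\]

Each of the following random pairs defines a weighted graph.
\begin{itemize}
\item The \emph{reach graph} is the bipartite graph of $(a,v)$. The set of
 neighbors of $a$ is $\reach(a)$.
\item The \emph{$STS_a$-graph} is the graph of $(s,s')$ given $a$. The
 \emph{$STS_{a,v}$-graph} is the graph of $(s,s')$ given $(a,v)$.
\item The \emph{${}_vASA$-graph} is the graph of $(a,a')$ given $v$.
\item The \emph{$VAS_a$-graph} is the bipartite graph between $v$ and $(s,a')$,
 given $a$.
\end{itemize}

\begin{definition}[Good STAV structure]
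$X$ is \emph{$\gamma$-good} if it satisfies (A1)--(A3), and one of (A4($r$)) and
(A4).
\begin{description}
\item[(A1)] The reach graph is a $\sqrt\gamma$-bipartite expander.
\item[(A2a)] Every $STS_a$-graph is a $\frac13$-edge expander.
\item[(A2b)] Every $STS_{a,v}$-graph is a $\gamma$-two-sided spectral expander.
\item[(A3a)] Every ${}_vASA$-graph is a $\gamma$-two-sided spectral expander or
 a $\gamma$-bipartite expander.
\item[(A3b)] Every $VAS_a$-graph is a $\sqrt\gamma$-bipartite expander.
\item[(A4($r$))] For every $s$, the graph of $(a,v)$ given $s$ is an
 $r\gamma$-sampler. That is, if $U\subseteq s$ and
 $\Pr[v\in U\mid s]\ge r\gamma$, then with probability at least $\frac13$ over
 $a$ given $s$, we have $\Pr[v\in U\mid s,a]\ge r\gamma/3$.
\item[(A4)] For every pair $(s,a)$ we have
 $\Pr[v\in\reach(a)\mid s]\ge\frac12$. Here conditioning a random vertex of $s$
 on lying in $\reach(a)$ gives the distribution of $v$ given $(s,a)$.
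\end{description}
\end{definition}

\subsection{The surprise parameter}

\begin{definition}[Rejection probability and surprise]
For an ensemble $f$, let $\rej_X(f)=\Pr[\rest{f_s}{t}\ne\rest{f_{s'}}{t}]$. The
\emph{surprise} of $f$ is
\[
 \xi(X,f)=\Pr\bigl[\rest{f_s}{a}=\rest{f_{s'}}{a}\text{ and }
 f_s(v)\ne f_{s'}(v)\ \big|\ \rest{f_s}{t}\ne\rest{f_{s'}}{t}\bigr],
\]
and it is $0$ if $\rej_X(f)=0$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}[STAV Agreement Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$0<\gamma<\frac13$, and let $X$ be a STAV structure that satisfies
\textup{(A2)} and \textup{(A3)}. Let $f$ be an ensemble over a finite alphabet
$\Sigma$ with
\[
 \rej_X(f)\le\eps\qquad\text{and}\qquad\xi(X,f)\le\kappa\gamma .
\]
Let $G(v)$ be a most likely value of $f_s(v)$ given $v$. Then for every $r>0$
such that \textup{(A4($r$))} or \textup{(A4)} holds,
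\[
 \Pr_s[\dist(f_s,G)\ge r\gamma]\le C(1+\kappa)\Bigl(1+\frac1r\Bigr)\eps .
\]
\end{theorem}

The statement in \cite{DD19} is the case $\kappa=O(1)$. Taking $r=1$ gives
$\gamma$-approximate soundness.

\section{Proof of Main Theorem}\label{sec:proof}

We state two lemmata, deduce the theorem from them, and then prove them.
Throughout, $\lambda=\sqrt\gamma$, so that $\gamma\le\lambda<\frac23$.

\subsection{Proof given two lemmata}

We work with functions $\psi(s,a,v)$ on the support of $\stav$, with values in
$\mathbb R$ or $\mathbb R^\Sigma$. A function of fewer variables is viewed as a
function of all three. We write $|\psi|$ for the pointwise Euclidean length, and
$\norm\psi=(\E|\psi|^2)^{1/2}$.

\begin{definition}[Averaging operators]
Let
\begin{align*}
 J\psi&=\E[\psi\mid v], & P\psi&=\E[\psi(s',a,v)\mid s,a,v],\\
 \Pi\psi&=\E[\psi\mid a,v], & R\psi&=\E[\psi(s,a',v)\mid a,v],
\end{align*}
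where $P$ uses the STS distribution and $R$ uses the VASA distribution.
\end{definition}

The triples $(s',a,v)$ and $(s,a',v)$ are distributed like $(s,a,v)$. By
Jensen's inequality, each of these operators $M$ therefore satisfies
$|M\psi|\le M|\psi|$ and $\norm{M\psi}\le\norm\psi$.

\begin{definition}[Split norm]
Let
\[
 \sn\psi=\min\bigl\{\norm\alpha+\norm\rho/\lambda\ :\
 |\psi|\le\alpha+\rho\bigr\},
\]
where $\alpha$ ranges over real functions of $(s,a)$, and $\rho$ over real
functions of $(s,a,v)$.
\end{definition}

It is immediate that $\sn\cdot$ is a norm, that it is monotone in $|\psi|$, and
that
\begin{equation}\label{eq:basic}
 \norm\psi\le\sn\psi\le\norm\psi/\lambda .
\end{equation}
If $\psi$ does not depend on $v$, then $\sn\psi=\norm\psi$.

For $\sigma\in\Sigma$ let $u_\sigma=e_\sigma/\sqrt2\in\mathbb R^\Sigma$, where
$e_\sigma$ is the standard basis vector. Distinct symbols are then at distance
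$1$. We encode the ensemble by
\[
 F(s,a,v)=u_{f_s(v)} .
\]
The first lemma is the precise form of \eqref{eq:shape}. The second uses nothing
about $F$ except that it does not depend on $a$.

\begin{lemma}[The test]\label{lem:test}
$\sn{F-PF}\le4\sqrt{6\eps}+\sqrt{\kappa\eps}$.
\end{lemma}

\begin{lemma}[Poincar\'e inequality in the split norm]\label{lem:poincare}
$\sn{F-JF}\le124\,\sn{F-PF}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the lemmata, $|F-JF|\le\alpha(s,a)+\rho(s,a,v)$ with $\norm\alpha^2\le\eta$
and $\norm\rho^2\le\gamma\eta$, where $\eta=O((1+\kappa)\eps)$.

The vector $JF(v)$ is proportional to the distribution of $f_s(v)$ given $v$, so
no $u_\sigma$ is closer to it than $u_{G(v)}$. By the triangle inequality,
$f_s(v)\ne G(v)$ implies $|F-JF|\ge\frac12$, and hence $\alpha\ge\frac14$ or
$\rho\ge\frac14$. Let $B$ be the set of pairs $(s,a)$ with $\alpha\ge\frac14$.
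Then
\begin{equation}\label{eq:core}
 \Pr[(s,a)\in B]\le16\eta,\qquad
 \Pr[f_s(v)\ne G(v)\text{ and }(s,a)\notin B]\le16\gamma\eta .
\end{equation}
Put $Z(s,a)=\Pr[f_s(v)\ne G(v)\mid s,a]$. Markov's inequality, applied outside
$B$, gives
\[
 \Pr[Z\ge r\gamma/3]\le16\eta\,(1+3/r).
\]
It remains to check that $\Pr[Z\ge r\gamma/3\mid s]\ge\frac13$ for every $s$
with $\delta:=\dist(f_s,G)\ge r\gamma$. Under (A4($r$)) this is the assumption
itself. Under (A4) we have $Z\le2\delta$, while $\E[Z\mid s]=\delta$. So
$p=\Pr[Z\ge\delta/3\mid s]$ satisfies $\delta\le2\delta p+\delta/3$, and
$p\ge\frac13$. In both cases
$\Pr[\dist(f_s,G)\ge r\gamma]\le48\eta\,(1+3/r)$.
\end{proof}

\subsection{Proof of the Lemmata}

For fixed $(a,v)$, the operator $P$ is the random walk on the $STS_{a,v}$-graph,
and $\Pi$ is the mean under its stationary distribution. So (A2b) gives, for
every $\psi$,
\begin{equation}\label{eq:P}
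 \norm{(P-\Pi)\psi}\le\lambda\norm\psi .
\end{equation}
We need two rules for the split norm.

\begin{claim}[Walking]\label{cl:walk}
$\sn{M\psi}\le3\sn\psi$ for $M\in\{P,R\}$.
\end{claim}

\begin{proof}
Let $|\psi|\le\alpha+\rho$ be an optimal splitting, and draw $(v,a,s,a')$ from
the VASA distribution. For fixed $a$, both $\alpha(s,a)$ and $\alpha(s,a')$ are
functions of the vertex $(s,a')$ of the $VAS_a$-graph. Their expectations given
$v$ are $\Pi\alpha$ and $R\alpha$. Applying (A3b) for each $a$, we get
\[
 \norm{\Pi\alpha-\E[\alpha(s,a)\mid a]}\le\lambda\norm\alpha,\qquad
 \norm{R\alpha-\E[\alpha(s,a')\mid a]}\le\lambda\norm\alpha .
\]
Together with \eqref{eq:P}, this gives for either choice of $M$ a function
$\bar\alpha$ of $a$ alone, with $\norm{\bar\alpha}\le\norm\alpha$ and
$\norm{M\alpha-\bar\alpha}\le2\lambda\norm\alpha$. Now
$|M\psi|\le\bar\alpha+(M\alpha-\bar\alpha+M\rho)$, so
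$\sn{M\psi}\le3\norm\alpha+\norm\rho/\lambda$.
\end{proof}

\begin{claim}[Absorbing]\label{cl:absorb}
If $\norm{\psi-\chi}\le\lambda\norm\psi$, then $\sn\psi\le4\sn\chi$.
\end{claim}

\begin{proof}
Since $\lambda<\frac23$, we have $\norm\psi\le3\norm\chi$. By \eqref{eq:basic},
\[
 \sn\psi\le\sn\chi+\norm{\psi-\chi}/\lambda\le\sn\chi+\norm\psi\le4\sn\chi .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $h_a$ be a most likely value of $\rest{f_s}{a}$ given $a$, and let
$\beta(s,a)$ be the indicator of $\rest{f_s}{a}\ne h_a$. Partition the
$STS_a$-graph according to $\rest{f_s}{a}$. Every part other than that of $h_a$
has probability at most $\frac12$, and an edge lies on the boundary of at most
two parts. Summing (A2a) over these parts and averaging over $a$, we get
\[
 \norm\beta^2=\E\beta\le6\,\Pr[\rest{f_s}{a}\ne\rest{f_{s'}}{a}]\le6\eps .
\]
Next let
$\tau=\Pr[\rest{f_s}{a}=\rest{f_{s'}}{a}\text{ and }f_s(v)\ne f_{s'}(v)
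\mid s,a,v]$. Since $v\in t$,
\[
 \norm\tau^2\le\E\tau=\xi(X,f)\rej_X(f)\le\kappa\gamma\eps .
\]
If $\rest{f_s}{a}\ne\rest{f_{s'}}{a}$, then one of the two differs from $h_a$.
Hence
\[
 |F-PF|\le\Pr[f_s(v)\ne f_{s'}(v)\mid s,a,v]\le\beta+P\beta+\tau .
\]
By Claim~\ref{cl:walk} and \eqref{eq:basic}, the right hand side has split norm
at most $4\norm\beta+\norm\tau/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Write $F-JF=\Delta+\Phi$, where $\Delta=F-\Pi F$ and $\Phi=\Pi F-JF$.

Both $P$ and $\Pi$ fix $\Pi F$, so $\Delta-(F-PF)=(P-\Pi)\Delta$. By
\eqref{eq:P} and Claim~\ref{cl:absorb},
\[
 \sn\Delta\le4\sn{F-PF}.
\]

Since $F$ does not depend on $a$, we have $RF=\Pi F$. Also, $R$ fixes $JF$. Thus
$R\Delta=\Phi-R\Phi$, and therefore
\begin{equation}\label{eq:identity}
 \Phi-\bigl(R\Delta+\tfrac12R^2\Delta\bigr)=\tfrac12(R+R^2)\Phi .
\end{equation}
For fixed $v$, the function $\Phi$ depends only on $a$ and has mean zero. On
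such functions $R$ acts as the random walk on the ${}_vASA$-graph, which is
self-adjoint. By (A3a), its eigenvalues on them lie in
$[-\lambda,\lambda]\cup\{-1\}$, and every $\mu$ in this set satisfies
$\frac12|\mu+\mu^2|\le\lambda$. So the right hand side of \eqref{eq:identity}
has $\norm\cdot$-norm at most $\lambda\norm\Phi$. By Claims~\ref{cl:absorb}
and~\ref{cl:walk},
\[
 \sn\Phi\le4\,\sn{R\Delta+\tfrac12R^2\Delta}
 \le4\bigl(3+\tfrac92\bigr)\sn\Delta=30\sn\Delta .
\]
Altogether $\sn{F-JF}\le31\sn\Delta\le124\sn{F-PF}$.
\end{proof}

\begin{remark}
We used (A2b) and (A3a) only with $\lambda=\sqrt\gamma$ in place of $\gamma$,
and we never used (A1).
\end{remark}

\begin{remark}
Let $b$ be any further random variable, jointly distributed with $(s,a,v)$. By
\eqref{eq:core} and Markov's inequality, $\Pr[f_s(v)\ne G(v)\mid s,a,b]<r\gamma$
except with probability $16\eta(1+1/r)$. This is the extension of the main
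theorem that \cite{DD19} use for partite complexes.
\end{remark}

\appendix

\section{Standard Definitions}\label{app:standard}

A weighted graph is a symmetric random pair $(x,y)$. Its random walk is the
self-adjoint operator $\varphi\mapsto\E[\varphi(y)\mid x]$. The graph is a
\emph{$\lambda$-two-sided spectral expander} if all eigenvalues of the walk on
functions of mean zero lie in $[-\lambda,\lambda]$. It is a \emph{$c$-edge
expander} if every set $U$ with $\Pr[x\in U]\le\frac12$ satisfies
\[
 \Pr[\text{exactly one of $x,y$ lies in $U$}]\ge c\,\Pr[x\in U].
\]
Counting only the edges directed out of $U$ gives a stronger condition, so
Theorem~\ref{thm:main} holds under that normalization too.

A weighted bipartite graph is a random pair $(x,y)$ with one entry on each side.
It is a \emph{$\lambda$-bipartite expander} if
$\norm{\E[\varphi(y)\mid x]}\le\lambda\norm\varphi$ for every $\varphi$ of mean
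zero. This condition is symmetric in the two sides. When such a graph is viewed
as an undirected graph, its walk has the simple eigenvalues $1$ and $-1$, and
the remaining eigenvalues lie in $[-\lambda,\lambda]$.

All the norm bounds extend to vector valued functions, coordinate by coordinate.

\section{The Convention in (A4) Is Necessary}\label{app:A4}

This appendix is not used in the proof. We show that the theorem fails if (A4)
is reduced to the bare inequality $\Pr[v\in\reach(a)\mid s]\ge\frac12$, even
when (A1)--(A3) hold.

We use the following fact twice. Consider a random $k$-subset of a finite set,
such that two random distinct members of it form a uniform pair of distinct
elements. If $\varphi$ has mean zero, then its average over the subset has
second moment at most $\norm\varphi^2/k$. Indeed, the cross terms are not
positive.

\paragraph{The structure.}
Let $q\ge8$ be a prime power, $\gamma=1/q$ and $m=\lfloor q/4\rfloor$. Let
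$V=\mathbb F_q^3$, let $A$ consist of the points and $T$ of the pairs of points,
and let $S$ consist of the unions of $m$ distinct parallel planes. Since $m<q$,
each $s$ contains exactly $m$ planes. Choose $s$ uniformly, then a uniform plane
$\pi\subseteq s$, and then a uniform non-collinear triple $v,a,a'\in\pi$. Put
$t=\{a,v\}$. In the STS distribution, $s$ and $s'$ are independent given $t$.

The pair $(a,v)$ is a uniform pair of distinct points. This gives (A1), and it
shows that $\reach(a)$ contains all of $s$ but one point. Assumption (A2b) holds
by independence. The ${}_vASA$-graph is complete multipartite with $q^2+q+1$
equal parts, which gives (A3a). Given $(a,s,a')$, the vertex $v$ is uniform on
$q$ lines through $a$, with $a$ removed. For fixed $a$, two of these lines form
a uniform pair of distinct lines through $a$, so the fact above gives (A3b).
Consequently the $STS_a$-walk, which moves from $s$ to $v$ to $s'$, has second
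eigenvalue at most $1/q$. Its edge expansion is at least
$\frac12(1-\frac1q)\ge\frac13$, which is (A2a).

\paragraph{The ensemble.}
For each $s$ fix one of its planes $\pi_s$, and let $f_s:s\to\{0,1\}$ be the
indicator of $\pi_s$. Both $f_s$ and $f_{s'}$ are constant on $t$, so
$\xi(X,f)=0$. Each is nonzero on $t$ with probability $1/m$, so
$\rej_X(f)\le2/m$.

Let $G:V\to\{0,1\}$ be arbitrary, and suppose that $\dist(f_s,G)\le\gamma$. Then
$G$ and $f_s$ differ on at most an $m/q\le\frac14$ fraction of each plane of
$s$. So $G$ has average at least $\frac34$ on $\pi_s$, and at most $\frac14$ on
the other planes of $s$. One of these averages is at distance at least $\frac14$
from $\E G$. By the fact above and Chebyshev's inequality, a uniform plane has
this property with probability at most $4/q^2$. Hence $s$ contains such a plane
with probability at most $4m/q^2\le1/q$. Thus every $G$ satisfies
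$\Pr_s[\dist(f_s,G)>\gamma]\ge1-1/q$, although the test rejects with probability
only $O(1/q)$.

\end{document}
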